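\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\begin{document}
\parskip 6pt

\def\pf{\noindent {\it Proof.} }
\def\qed{\hfill \rule{4pt}{7pt}}
\def\FF{\mathcal F}
\def\VV{\mathcal V}
\def\EE{\mathcal E}
\def\AA{\mathcal A}
\def\WW{\mathcal W}

\begin{center}
{\Large\bf On the problem of finding shortest\\[2mm] inclusion--exclusion formulas}
\vskip 6mm
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\bf Abstract.} Goaoc, Matou\v{s}ek, Pat\'ak, Safernov\'a and Tancer left open whether an inclusion--exclusion formula of minimum $\ell_1$-norm can be computed from a Venn diagram in polynomial time. We prove that this problem is NP-hard, even to approximate within a fixed power of the number of regions. We also show that it is NP-complete to decide whether six terms suffice, and NP-hard to distinguish systems having a formula with $2K$ terms from those requiring $2^K-1$ terms.

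\section{Introduction}

Let $\FF=(F_i)_{i\in N}$ be a family of $n$ sets. The {\em Venn diagram} of $\FF$ is the collection $\VV$ of all nonempty sets $\tau\subseteq N$ such that some point belongs to $F_i$ exactly for $i\in\tau$. Its members are called {\em regions}, and we write $m=|\VV|$. Every collection $\VV$ of nonempty subsets of $N$ is a Venn diagram, as one sees by taking $F_i=\{\tau\in\VV: i\in\tau\}$.

A real vector $c=(c_Y)$, indexed by the nonempty subsets of $N$, is called an {\em IE-vector} if
$$
\mu\Bigl(\bigcup_{i\in N}F_i\Bigr)=\sum_{\emptyset\ne Y\subseteq N}c_Y\,\mu\Bigl(\bigcap_{i\in Y}F_i\Bigr)
$$
for every finite measure $\mu$ for which the $F_i$ are measurable. Taking point masses, we see that this is equivalent to
\begin{equation}\label{IE}
\sum_{\emptyset\ne Y\subseteq\tau}c_Y=1\qquad\mbox{for all }\tau\in\VV.
\end{equation}
The {\em terms} of $c$ are its nonzero entries, and its {\em norm} is $\|c\|=\sum_Y|c_Y|$. The classical inclusion--exclusion formula is the IE-vector $c_Y=(-1)^{|Y|+1}$, which has $2^n-1$ terms.

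\begin{example}
Let $\VV=\{\{1,2\},\{1,3\},\{2,3\}\}$. The union is the disjoint union of $F_1$ and $F_2\cap F_3$, which gives an IE-vector with two terms. Another IE-vector is $c_{\{1\}}=c_{\{2\}}=c_{\{3\}}=1/2$. Each nonempty $Y$ lies in at most two regions, so adding the three equations (\ref{IE}) shows that $3/2$ is the minimum norm.
\end{example}

Naiman and Wynn \cite{NW} began a systematic study of short formulas for particular families; see also the monograph of Dohmen \cite{Dohmen}. Goaoc et al.\ \cite{GMPST} treated arbitrary families. They showed that an IE-vector with $m^{O(\log^2 n)}$ terms, all equal to $\pm1$, exists and can be found in expected time $m^{O(\log^2 n)}$. They also constructed families for which the minimum norm is $\Omega(m^{2-\varepsilon})$.

In the introduction of \cite{GMPST} they considered minimizing the norm for a given family. This is a linear program with exponentially many variables. They observed that the ellipsoid method does not seem to help, since the associated separation problem is NP-complete by a result of Hoffmann et al. That observation does not determine the complexity of the program itself, because the right-hand side of (\ref{IE}) is always the all-ones vector. Thus the following question was left open.

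\begin{problem}\label{problem}
Given the list of regions of a Venn diagram, can an IE-vector of minimum norm be found in polynomial time?
\end{problem}

We answer Problem \ref{problem} in the negative, assuming ${\rm P}\ne{\rm NP}$. Our first result concerns formulas of bounded size.

\begin{theorem}\label{main1}
For every fixed integer $K\ge3$, it is NP-hard to distinguish between the following two kinds of Venn diagrams.
\begin{itemize}
\item[{\rm(a)}] There is an IE-vector with $2K$ terms, all equal to $1$.
\item[{\rm(b)}] Every IE-vector has at least $2^K-1$ terms and has norm greater than $2^K-2$.
\end{itemize}
\end{theorem}

For $K=3$, this shows that deciding whether the minimum norm is at most $6$ is NP-hard. Deciding whether six terms suffice is NP-complete, since one can guess the six index sets and solve (\ref{IE}).

The gap in Theorem \ref{main1} is best possible up to a factor $2$ in the exponent. Indeed, suppose that an IE-vector with $s$ terms exists, where $s$ is fixed. Choosing one index from each term, we see that at most $s$ of the sets $F_i$ cover the union. Such sets can be found in polynomial time, and the classical formula for them has at most $2^s-1$ terms.

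Our second result gives a gap that is polynomial in the size of the diagram.

\begin{theorem}\label{main2}
For every integer $C\ge1$ there is $\gamma>0$ such that, given a Venn diagram with $m$ regions and an integer $s\ge m^\gamma$, it is NP-hard to distinguish between the following two cases.
\begin{itemize}
\item[{\rm(a)}] There is an IE-vector with fewer than $s$ terms, all equal to $\pm1$.
\item[{\rm(b)}] Every IE-vector has norm at least $s^C$.
\end{itemize}
\end{theorem}

Taking $C=2$, we see that the minimum norm is NP-hard to approximate within a factor $m^\gamma$ for some absolute $\gamma>0$. Moreover, unless ${\rm P}={\rm NP}$, no polynomial-time algorithm always finds an IE-vector whose norm is bounded by a fixed power of the minimum. Both statements also hold for the number of terms of formulas with coefficients $\pm1$. These results concern computation, and leave open the other question of \cite{GMPST}, whether a $\pm1$ formula of polynomial size always exists.

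The proofs use hypergraphs. Given a hypergraph $(X,\EE)$, a subset of $X$ is {\em independent} if it contains no edge. We encode vertices and edges by their complements, as Pitt and Valiant \cite{PV} did in their hardness proofs for learning; see also Khot and Saket \cite{KS} for related results on DNF formulas. The difficulty in our setting is that the coefficients are arbitrary real numbers, so terms coming from non-independent sets may cancel each other. We control this by signed sums of regions whose values are always $0$ or $1$.

In Section 2, we attach a Venn diagram to a hypergraph and evaluate these signed sums by a sign-reversing involution. In Section 3, we deduce Theorem \ref{main1} by M\"obius inversion. In Section 4, we take products along walks in an expander and obtain Theorem \ref{main2}. Throughout, $[K]=\{1,\ldots,K\}$, and $\chi(P)$ is $1$ or $0$ according as the statement $P$ is true or false.

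\section{A Venn diagram and a sign-reversing involution}

We start from the following standard consequence of the PCP theorem \cite{ALMSS} and the parallel repetition theorem \cite{Raz}. The bounded-degree form is obtained from the problem 3SAT-5 of Feige \cite{Feige}.

\begin{theorem}\label{LC}
For every $\sigma>0$ there are finite sets $A,B$ and an integer $D$ with the following property. Consider bipartite graphs with parts $U,W$, in which all degrees are at most $D$ and all vertices of $W$ have the same positive degree, together with a map $\pi_{uw}:A\to B$ for each edge $uw$. A labeling $\lambda$, mapping $U$ to $A$ and $W$ to $B$, satisfies $uw$ if $\pi_{uw}(\lambda(u))=\lambda(w)$. It is NP-hard to distinguish instances in which some labeling satisfies all edges from those in which every labeling satisfies at most a fraction $\sigma$ of the edges.
\end{theorem}

The next lemma is of a known type. Hardness results for coloring $2$-colorable hypergraphs and for finding independent sets in them are due to Guruswami, H{\aa}stad and Sudan \cite{GHS} and Holmerin \cite{Holmerin}. We need bounded degrees but can allow large edges, so we include a short long-code proof.

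\begin{lemma}\label{hyper}
For every $0<\eta<1$ there is an integer $\Delta$ with the following property. Consider hypergraphs $(X,\EE)$ with $|X|\ge2$ and nonempty edges, in which every vertex lies in at least one and at most $\Delta$ edges. It is NP-hard to distinguish between the following two cases.
\begin{itemize}
\item[{\rm(Y)}] $X$ is the disjoint union of two independent sets $X_0$ and $X_1$.
\item[{\rm(N)}] Every independent set has fewer than $\eta|X|$ vertices.
\end{itemize}
\end{lemma}

\pf Put $\ell=\log_2(2/\eta)$ and apply Theorem \ref{LC} with $\sigma<\eta/(2\ell)$. Let $X=W\times\{0,1\}^B$. For $u\in U$, let $X(u)$ be the set of pairs $(w,x)\in X$ with $w$ adjacent to $u$. Call $J\subseteq X(u)$ {\em consistent at $u$} if there are $a\in A$ and $b\in\{0,1\}$ such that
$$
x(\pi_{uw}(a))=b\qquad\mbox{for all }(w,x)\in J.
$$
The edges of the hypergraph are the sets $J\subseteq X(u)$, $u\in U$, that are not consistent at $u$. They are nonempty. Since $|X(u)|\le D2^{|B|}$, the degrees are bounded by a constant $\Delta$ and the construction takes polynomial time. Each vertex $(w,x)$ lies in the edge $\{(w,x),(w,1-x)\}$.

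If $\lambda$ satisfies all edges of the bipartite graph, then the sets
$$
X_b=\{(w,x): x(\lambda(w))=b\},\qquad b=0,1,
$$
are independent and partition $X$. Thus (Y) holds.

Now suppose that $I$ is independent and $|I|\ge\eta|X|$. Put $I_w=\{x:(w,x)\in I\}$, and call $w$ {\em heavy} if $|I_w|\ge(\eta/2)2^{|B|}$. At least a fraction $\eta/2$ of the vertices of $W$ are heavy. For heavy $w$, let $L_w\subseteq B$ be the set of coordinates that are constant on $I_w$. Since $|I_w|\le 2^{|B|-|L_w|}$, we have $|L_w|\le\ell$.

For each $u$, the set $I\cap X(u)$ is consistent at $u$. Hence there is $a_u\in A$ with $\pi_{uw}(a_u)\in L_w$ for every heavy neighbor $w$ of $u$. Label $u$ by $a_u$, label each heavy $w$ by a uniformly random element of $L_w$, and label the remaining vertices arbitrarily. The expected fraction of satisfied edges is at least $\eta/(2\ell)>\sigma$. So (N) holds whenever no labeling satisfies more than a fraction $\sigma$ of the edges. \qed

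Fix a positive integer $K$ and a hypergraph as in Lemma \ref{hyper}. Denote by $\EE(v)$ the set of edges containing $v$. Our index set is
$$
N=[K]\times X.
$$
Let $e=(v_1,\ldots,v_K)\in X^K$ and $S\subseteq[K]$. Let $S'$ be obtained from $S$ by deleting its least element, with $\emptyset'=\emptyset$. A {\em selection} for $(e,S)$ is a family $\AA=(\AA_i)_{i\in S'}$ of nonempty subsets $\AA_i\subseteq\EE(v_i)$. Its {\em sign} is
$$
{\rm sgn}(\AA)=\prod_{i\in S'}(-1)^{|\AA_i|+1}.
$$
For $i\in S'$, let $D_i$ be the union of the edges in $\AA_i$. For $i=\min S$, let $D_i=\{v_i\}$. Define
$$
\tau(e,S,\AA)=\bigcup_{i\in S}\{i\}\times(X\setminus D_i).
$$
Since $|X|\ge2$, this set is empty exactly when $S=\emptyset$, in which case there is just one selection. Let $\VV_e$ be the collection of all sets $\tau(e,S,\AA)$ with the given $e$, including the empty set. Then
\begin{equation}\label{size}
|\VV_e|\le\beta,\qquad\mbox{where }\beta=(1+2^\Delta)^K.
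\end{equation}
The Venn diagram attached to the hypergraph is
$$
\VV=\bigcup_{e\in X^K}\VV_e\setminus\{\emptyset\}.
$$
For fixed $K$ and $\Delta$, it can be constructed in polynomial time.

Given $Y\subseteq N$, put
$$
I_i(Y)=\{v\in X:(i,v)\notin Y\},\qquad T(Y)=\{i\in[K]: I_i(Y)\ne X\}.
$$
Note that $T(Y)=\emptyset$ if and only if $Y=\emptyset$. From the definitions, we have
\begin{equation}\label{contain}
Y\subseteq\tau(e,S,\AA)\iff T(Y)\subseteq S\ \mbox{ and }\ D_i\subseteq I_i(Y)\mbox{ for all }i\in S.
\end{equation}

\begin{lemma}\label{yes}
In Case {\rm(Y)}, the diagram $\VV$ has an IE-vector with $2K$ terms, all equal to $1$.
\end{lemma}

\pf Since $X$ is not independent, both $X_0$ and $X_1$ are proper subsets of $X$. Hence the $2K$ sets
$$
Y_{i,b}=\{i\}\times(X\setminus X_b),\qquad i\in[K],\ b\in\{0,1\},
$$
are nonempty and distinct. By (\ref{contain}), we have $Y_{i,b}\subseteq\tau(e,S,\AA)$ if and only if $i\in S$ and $D_i\subseteq X_b$. This fails for $i\in S'$, since $D_i$ then contains an edge. For $i=\min S$, it holds for exactly one $b$. So each region contains exactly one of the sets $Y_{i,b}$, which gives (\ref{IE}). \qed

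To treat Case (N), we consider the signed sums
\begin{equation}\label{h}
h_{e,S}(Y)=\sum_{\AA}{\rm sgn}(\AA)\,\chi\bigl(Y\subseteq\tau(e,S,\AA)\bigr),\qquad Y\subseteq N,
\end{equation}
where $\AA$ ranges over the selections for $(e,S)$. A vertex is said to be {\em covered in} $I\subseteq X$ if it belongs to an edge contained in $I$.

\begin{lemma}\label{involution}
We have $h_{e,\emptyset}(Y)=\chi(Y=\emptyset)$. For $S\ne\emptyset$ and $j=\min S$, we have
$$
h_{e,S}(Y)=\chi(T(Y)\subseteq S)\,\chi(v_j\in I_j(Y))\prod_{i\in S'}\chi(v_i\mbox{ is covered in }I_i(Y)).
$$
In particular, $h_{e,S}$ takes only the values $0$ and $1$, and $h_{e,S}(\emptyset)=1$.
\end{lemma}

\pf The first statement is immediate. Let $S\ne\emptyset$. For $i\in S'$, let $\EE_i$ be the set of edges through $v_i$ that are contained in $I_i(Y)$. By (\ref{contain}), the sum (\ref{h}) equals
$$
\chi(T(Y)\subseteq S)\,\chi(v_j\in I_j(Y))\prod_{i\in S'}\ \sum_{\emptyset\ne\AA_i\subseteq\EE_i}(-1)^{|\AA_i|+1}.
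$$
If $\EE_i$ is empty, the corresponding sum is $0$. Otherwise, fix $E\in\EE_i$. Adding or removing $E$ is a sign-reversing involution on the nonempty subsets of $\EE_i$ other than $\{E\}$, so the sum is $1$. This proves the formula. Finally, every vertex is covered in $X$, so $h_{e,S}(\emptyset)=1$. \qed

\begin{example}
Let $K=2$ and $S=\{1,2\}$, and suppose that $v_2$ lies in exactly two edges $E$ and $E'$. There are three selections, with $D_2=E$, $D_2=E'$ and $D_2=E\cup E'$. For $I=I_2(Y)$, we get
$$
h_{e,S}(Y)=\chi(v_1\in I_1(Y))\bigl(\chi(E\subseteq I)+\chi(E'\subseteq I)-\chi(E\cup E'\subseteq I)\bigr).
$$
If $I$ contains both edges, the last two terms cancel.
\end{example}

For $I\subseteq X$, let $\rho(I)$ be the fraction of the vertices of $X$ that are covered in $I$. Put
$$
P(Y)=\prod_{i=1}^K\rho(I_i(Y)),\qquad h_S(Y)=\frac1{|X|^K}\sum_{e\in X^K}h_{e,S}(Y).
$$
Clearly $0\le P(Y)\le1$. The next lemma says that, in Case (N), the special role of $\min S$ almost disappears after averaging.

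\begin{lemma}\label{average}
In Case {\rm(N)}, for all $S\subseteq[K]$ and $Y\subseteq N$, we have
$$
\bigl|h_S(Y)-\chi(T(Y)\subseteq S)P(Y)\bigr|\le\eta.
$$
\end{lemma}

\pf Both quantities vanish if $T(Y)\not\subseteq S$, and both equal $1$ if $S=\emptyset$ and $Y=\emptyset$. So assume that $T(Y)\subseteq S\ne\emptyset$, and let $j=\min S$. By Lemma \ref{involution} and the identity $\rho(X)=1$, we have
$$
h_S(Y)=\frac{|I_j(Y)|}{|X|}\prod_{i\in S'}\rho(I_i(Y)),\qquad P(Y)=\rho(I_j(Y))\prod_{i\in S'}\rho(I_i(Y)).
$$
For any $I\subseteq X$, the vertices of $I$ that are not covered in $I$ form an independent set. Hence $0\le|I|/|X|-\rho(I)\le\eta$, and the lemma follows. \qed

\section{Proof of Theorem \ref{main1}}

Put $k=2^K$ and $\eta=1/(k^2\cdot k!)$. We apply the construction of Section 2 to the hypergraphs of Lemma \ref{hyper}. By Lemma \ref{yes}, Case (Y) gives (a). It remains to show that Case (N) gives (b).

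For an IE-vector $c$ of $\VV$ and a nonempty set $T\subseteq[K]$, define
$$
p_T=\sum_{Y:\,T(Y)=T}c_YP(Y).
$$
We first show that these numbers are close to the coefficients of the classical formula for $K$ sets.

\begin{lemma}\label{coefficients}
In Case {\rm(N)}, if $\|c\|\le k!$, then for every nonempty $T\subseteq[K]$ we have
$$
\bigl|p_T-(-1)^{|T|+1}\bigr|\le\frac1k.
$$
\end{lemma}

\pf Let $S\ne\emptyset$. Every set $\tau(e,S,\AA)$ is a region, so (\ref{IE}) and (\ref{h}) give
$$
\sum_{Y\ne\emptyset}c_Yh_{e,S}(Y)=\sum_\AA{\rm sgn}(\AA)=h_{e,S}(\emptyset)=1.
$$
Averaging over $e$ and using Lemma \ref{average}, we obtain
$$
\sum_{\emptyset\ne T\subseteq S}p_T=1+\varepsilon_S,\qquad|\varepsilon_S|\le\eta\|c\|\le\frac1{k^2}.
$$
By M\"obius inversion,
$$
p_T=\sum_{\emptyset\ne S\subseteq T}(-1)^{|T|-|S|}(1+\varepsilon_S)=(-1)^{|T|+1}+\sum_{\emptyset\ne S\subseteq T}(-1)^{|T|-|S|}\varepsilon_S.
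$$
The last sum has fewer than $k$ summands, which proves the lemma. \qed

\noindent{\it Proof of Theorem \ref{main1}.} Assume that (N) holds, and let $c$ be an IE-vector. If $\|c\|>k!$, then certainly $\|c\|>k-2$. Otherwise, since $0\le P(Y)\le1$, Lemma \ref{coefficients} yields
$$
\|c\|\ge\sum_{T\ne\emptyset}|p_T|\ge(k-1)\Bigl(1-\frac1k\Bigr)>k-2.
$$

Next, choose $c$ with the least possible number $r$ of terms, and suppose that $r\le k-2$. The $r$ corresponding columns of the linear system (\ref{IE}) are linearly independent, since otherwise a linear relation could be used to remove a term. Thus the terms of $c$ solve a nonsingular $r\times r$ system whose matrix and right-hand side have entries $0$ and $1$. By Cramer's rule, each term has absolute value at most $r!$, so $\|c\|\le r\cdot r!\le k!$.

By Lemma \ref{coefficients}, all $k-1$ numbers $p_T$ are nonzero. Hence, for each nonempty $T\subseteq[K]$, the vector $c$ has a term $c_Y$ with $T(Y)=T$. This gives $r\ge k-1$, a contradiction. \qed

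\section{Proof of Theorem \ref{main2}}

We will take a product of logarithmically many copies of $\VV$. To keep its size polynomial, we use only those regions that correspond to walks in an expander. This is the method of derandomized products of Alon, Feige, Wigderson and Zuckerman \cite{AFWZ}. Expander walks are applied to signed products in the work of Ta-Shma \cite{TaShma}, and the following lemma is a simple estimate of that kind.

\begin{lemma}\label{walk}
Let $M\ge1$. Let $\Gamma$ be a regular multigraph on a set $\Omega$ whose transition matrix $A$ has operator norm at most $M^{-2}$ on the vectors orthogonal to the constants. Let $\varphi_1,\ldots,\varphi_t$ be real functions on $\Omega$, each bounded by $M$ in absolute value and with mean in $[-2,2]$. Then, for a uniformly random walk $(e_1,\ldots,e_t)$ in $\Gamma$, we have
$$
\Bigl|\,\mathbb E\prod_{j=1}^t\varphi_j(e_j)\Bigr|\le4^t.
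$$
\end{lemma}

\pf Let $u$ be a constant unit vector, let $R=A-uu^{\rm T}$, and let $\Phi_j$ be the diagonal matrix of $\varphi_j$. The operator norm of $R$ is at most $M^{-2}$, and the expectation equals
$$
u^{\rm T}\Phi_1A\Phi_2\cdots A\Phi_tu.
$$
Replacing each $A$ by $uu^{\rm T}+R$ gives $2^{t-1}$ summands. Each is a product of at most $t$ factors of the form
$$
u^{\rm T}\Phi_jR\Phi_{j+1}\cdots R\Phi_{j+\ell-1}u.
$$
For $\ell=1$, such a factor is the mean of $\varphi_j$, so its absolute value is at most $2$. For $\ell\ge2$, its absolute value is at most $M^\ell M^{-2(\ell-1)}\le1$. The lemma follows. \qed

Given $C$, fix an even integer $K$ such that
\begin{equation}\label{K}
2^{K-2}\ge(2K+1)^{C+1}.
\end{equation}
Put $M=3^K$ and $\eta=3^{-K}$, and take a hypergraph from Lemma \ref{hyper}. For $e\in X^K$ and $Y\subseteq N$, define
$$
g_e(Y)=\sum_{S\subseteq[K]}(-1)^{|S|}2^{K-|S|}h_{e,S}(Y).
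$$
Since $\tau(e,S,\AA)$ is empty only for $S=\emptyset$, Formula (\ref{h}) shows that
\begin{equation}\label{f}
g_e(Y)=\sum_{\tau\in\VV_e}f_e(\tau)\,\chi(Y\subseteq\tau),\qquad f_e(\emptyset)=2^K,
\end{equation}
for some integers $f_e(\tau)$ that do not depend on $Y$.

\begin{lemma}\label{g}
For every $Y\subseteq N$, the function $e\mapsto g_e(Y)$ is bounded by $M$ in absolute value. In Case {\rm(N)}, its mean lies in $[-2,2]$.
\end{lemma}

\pf The first statement follows from Lemma \ref{involution} and $\sum_S2^{K-|S|}=3^K$. For the second, let $T=T(Y)$. By Lemma \ref{average}, the mean differs by at most $3^K\eta=1$ from
$$
P(Y)\sum_{S\supseteq T}(-1)^{|S|}2^{K-|S|}=(-1)^{|T|}P(Y),
$$
which has absolute value at most $1$. \qed

We now choose the expander. For every positive integer $a$, the Margulis--Gabber--Galil graph is an explicit $8$-regular multigraph on $a^2$ vertices whose second largest eigenvalue is at most $5\sqrt2<8$; see \cite[Section 8]{HLW}. Since $K$ is even, we may take $\Omega=X^K$ as its vertex set. Average its transition matrix with the identity, so that all eigenvalues become nonnegative, and take a sufficiently large fixed power. This gives a $d$-regular multigraph $\Gamma$ satisfying the hypothesis of Lemma \ref{walk}, where $d$ depends only on $K$.

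Put $t=\lceil\log_2|X|\rceil$ and $s=(2K+1)^t$. We identify a subset of $[t]\times N$ with a sequence of $t$ subsets of $N$. Let $\WW$ be the Venn diagram on $[t]\times N$ whose regions are the nonempty sets
$$
(\tau_1,\ldots,\tau_t)\in\VV_{e_1}\times\cdots\times\VV_{e_t},
$$
where $(e_1,\ldots,e_t)$ ranges over the walks in $\Gamma$. By (\ref{size}), the number $m$ of its regions satisfies
$$
m\le|X|^Kd^{\,t-1}\beta^t\le(2^Kd\beta)^t.
$$
Hence $\WW$ can be constructed in polynomial time, and $s\ge m^\gamma$ with
$$
\gamma=\frac{\log(2K+1)}{\log(2^Kd\beta)}.
$$

It is convenient to replace a vector $c$ by the vector $q$ with $q_\emptyset=1$ and $q_Y=-c_Y$ for $Y\ne\emptyset$. By (\ref{IE}), $c$ is an IE-vector if and only if
\begin{equation}\label{q}
\sum_{Y\subseteq\tau}q_Y=\chi(\tau=\emptyset)
\end{equation}
whenever $\tau$ is a region or is empty.

\noindent{\it Proof of Theorem \ref{main2}.} In Case (Y), Lemma \ref{yes} gives a vector $q$ satisfying (\ref{q}) for $\VV$, with $2K+1$ nonzero entries, all equal to $\pm1$. Put
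$$
Q_{(Y_1,\ldots,Y_t)}=q_{Y_1}\cdots q_{Y_t}.
$$
Then $Q$ satisfies (\ref{q}) for $\WW$, because the sum factors over the $t$ coordinates. So $\WW$ has an IE-vector with $s-1$ terms, all equal to $\pm1$. This is (a).

In Case (N), let $c$ be any IE-vector of $\WW$, and let $Q$ be the corresponding vector in (\ref{q}). Fix a walk $(e_1,\ldots,e_t)$, and write $Y=(Y_1,\ldots,Y_t)$ and $\tau=(\tau_1,\ldots,\tau_t)$. By (\ref{f}) and (\ref{q}), we have
$$
\sum_YQ_Y\prod_{j=1}^tg_{e_j}(Y_j)=\sum_{\tau\in\VV_{e_1}\times\cdots\times\VV_{e_t}}\ \prod_{j=1}^tf_{e_j}(\tau_j)\sum_{Y\subseteq\tau}Q_Y=2^{Kt}.
$$
Now average over the walks. For each fixed $Y$, Lemmas \ref{walk} and \ref{g} bound the average of $\prod_jg_{e_j}(Y_j)$ by $4^t$ in absolute value. Therefore
$$
2^{Kt}\le4^t\sum_Y|Q_Y|=4^t(1+\|c\|).
$$
Together with (\ref{K}), this gives
$$
\|c\|\ge2^{(K-2)t}-1\ge s^{C+1}-1\ge s^C,
$$
which is (b). The theorem now follows from Lemma \ref{hyper}. \qed

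\end{document}
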